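\documentclass[aps,twocolumn,showpacs,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Knitting distributed cluster states at a clock rate independent of the spin chain length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin chain accessed only by SWAP operations on its two end spins can knit a cluster state ladder between distant registers. With couplings bounded by $J$, the existing protocol needs a time proportional to the chain length $N$ for each rung. Here we prove that suitable static nearest-neighbour couplings remove this dependence. A pair of qubits can be injected at intervals $O(\ln^3(1/\epsilon))/J$, however long the chain, with error $O(\epsilon)$ per operation and no measurements. The shortest interval we know from earlier work, even for plain state transfer, grows as $N^{1/3}$. The same chains knit two-dimensional cluster states and arbitrary graph states, and for ladders the total time is optimal up to logarithmic factors. We also bound the effects of fabrication and timing errors.
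\end{abstract}

\pacs{03.67.Ac, 03.67.Hk, 75.10.Pq}

\maketitle

\section{Introduction}

A quantum processor assembled from separate registers needs links that supply entanglement between them. Over short distances a permanently coupled chain of spins is an attractive link, since its interior requires no control \cite{bose,kay}. If the link is to supply a cluster state for one-way computation \cite{raus}, it has to carry many qubits. What matters most is then how soon one qubit can follow another.

The standard chain for perfect state transfer (PST) has $N$ spins with couplings \cite{chris}
\be
J_{i,i+1}=J_0\sqrt{i(N-i)}. \label{PST}
\ee
It mirrors a state in time $t_M=\pi/2J_0$ (we set $\hbar=1$). If no coupling may exceed $J$, then $t_M\simeq\pi N/4J$, and no PST chain is faster \cite{yung}. Excitations that pass each other acquire a fermionic sign, which gives an entangling gate \cite{yungbose,clark}. Clark, Moura Alves and Jaksch used this to build arbitrary graph states, given access to every spin \cite{clark}. Ronke, D'Amico and Spiller showed that access to the end spins is enough to knit a cluster ladder \cite{ronke}. They inject a pair of qubits every $t_M/2$, refocus by measurement, and test the four-qubit case numerically. Each rung thus takes a time of about $\pi N/8J$.

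Shorter intervals are known for plain state transfer. Kay showed that the chain (\ref{PST}) accepts qubits at intervals of order $N^{1/2}/J$ \cite{kay}. Yadsan-Appleby and Osborne reached $N^{1/3}/J$ by encoding into wave packets on a uniform chain, and raised the question of a constant rate \cite{yadsan}. Recent work on early state exclusion constructs PST chains whose input spin is exactly empty at some instant before $t_M$ \cite{bailey,escobar}. We know of no improvement on the exponent $1/3$.

In this paper we remove the power of $N$, using only the SWAP operations of Ref.~\cite{ronke}. We prove that there is an absolute constant $C$ with the following property. \emph{For every $0<\epsilon\le1/4$ and every $N\ge C\ln(1/\epsilon)$ there is a chain of $N$ spins, with static couplings $0<J_{i,i+1}\le J$ and no on-site energies, that knits with an error of at most $3\epsilon$ per SWAP, at an injection interval $\tau$ and a transfer time $t_M$ obeying}
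\be
J\tau\le C\ln^3(1/\epsilon),\qquad Jt_M\le CN\ln^2(1/\epsilon). \label{main}
\ee
Errors are measured in the norm of the full many-body state and accumulate at most additively. It follows that any graph state with $n_E$ edges and maximum degree $\Delta$, divided in any way between the two registers, can be made with total error $\delta\le1/4$ in a time
\be
O\!\left(\frac{n_E\ln^3(n_E/\delta)+\Delta N\ln^2(n_E/\delta)}{J}\right), \label{total}
\ee
provided $N\ge C\ln(36n_E/\delta)$. For a ladder of $n$ rungs, the product $nN$ of Ref.~\cite{ronke} is thereby replaced, up to logarithms, by the sum $n+N$, which we show to be optimal. These are statements about scaling. The constant $C$ supplied by our proof is very large.

\section{Spin chain dynamics}
\label{dyn}

With $\sigma_i=\ket0\bra1_i$, the Hamiltonian is
\be
{\cal H}=\sum_{i=1}^{N-1}J_{i,i+1}\left(\sigma_i^\dagger\sigma_{i+1}+\sigma_{i+1}^\dagger\sigma_i\right). \label{hami}
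\ee
On the single-excitation states $\ket{e_1},\dots,\ket{e_N}$ it acts as a tridiagonal matrix $h$. We take $h$ to commute with the mirror operator, $M\ket{e_i}=\ket{e_{N+1-i}}$.

Such a chain can be specified by its spectrum, through the following standard result \cite{hochstadt,kay}. Let $\chi$ be a polynomial of degree $N$ with real zeros $\lambda_1<\dots<\lambda_N$. There is a unique real symmetric tridiagonal matrix with positive off-diagonal entries that commutes with $M$ and has these eigenvalues. Its eigenvectors, with signs chosen so that $\langle e_1|\lambda_n\rangle>0$, obey
\begin{align}
M\ket{\lambda_n}&=(-1)^{N-n}\ket{\lambda_n},\label{parity}\\
w(\lambda_n)\equiv\langle e_1|\lambda_n\rangle^2&\propto 1/|\chi'(\lambda_n)|.\label{weights}
\end{align}
Its diagonal vanishes if the spectrum is symmetric about zero. Every coupling is at most $\|h\|=\max_n|\lambda_n|$.

We now isolate the property needed for knitting. Let $U=e^{-ih\tau}$. We call the chain \emph{$(m,\tau,\epsilon)$-clocked} if there are a unit vector $\ket v$ and a phase $\phi$ such that
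\begin{align}
\bra vU^k\ket v&=0\quad(0<k<2m),\label{c1}\\
U^m\ket v&=e^{i\phi}M\ket v,\label{c2}\\
\|\ket v-\ket{e_1}\|&\le\epsilon.\label{c3}
\end{align}
The transfer time is $t_M=m\tau$, and we refer to the multiples of $\tau$ as ticks. The chain behaves as a cyclic shift register with $2m$ orthogonal slots $U^k\ket v$. This is an approximate form of Kay's criterion for transfer at a high rate \cite{kay}. Nothing is required of the end spins between ticks.

As an example, take the chain (\ref{PST}) with $\tau=t_M/m$ and $2m\le N$. Then $U$ has $2m$ eigenvalues equally spaced on the unit circle, and $U^m\propto M$. Let $w_r$ be the weight of $\ket{e_1}$ in the $r$th eigenspace. Rescaling each component to have weight $1/2m$ gives a vector $\ket v$ obeying (\ref{c1}) and (\ref{c2}). By Parseval's identity and $|\bra{e_1}e^{-iht}\ket{e_1}|=|\cos J_0t|^{N-1}$ \cite{chris},
\begin{align}
\|\ket v-\ket{e_1}\|^2&\le2m\sum_r\left(w_r-\frac1{2m}\right)^2\nonumber\\
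&=\sum_{k=1}^{2m-1}\cos^{2N-2}\frac{\pi k}{2m}.\label{kraw}
\end{align}
This bound is small only for $m\lesssim\sqrt N$. The chains constructed below have $m$ of order $N/\ln(1/\epsilon)$.

\section{Crossing gates}
\label{gates}

In a \emph{passage}, a register qubit is swapped into one end of the chain at tick $j$ and swapped out of the other end at tick $j+m$. The extracting SWAP uses either a blank qubit $\ket0$ or the next qubit to be injected. The ideal action of a schedule of passages is as follows. Each qubit is delivered with the phase gate ${\rm diag}(1,e^{i\phi})$, and two qubits injected at opposite ends at ticks $j$ and $k$ undergo a controlled-phase (CZ) gate exactly when
\be
|j-k|<m. \label{cross}
\ee
The chain starts and ends empty. The phase gates are known and commute with CZ, so we regard them as corrected. We now show that on a clocked chain, for any input state, each SWAP adds at most $3\epsilon$ to the distance from this ideal output. A schedule of $P$ passages therefore obeys
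\be
\|\ket{\psi_{\rm out}}-\ket{\psi_{\rm ideal}}\|\le6P\epsilon. \label{gateerr}
\ee

Let $Z=\ket0\bra0-\ket1\bra1$, and let $f_i=Z_1\cdots Z_{i-1}\sigma_i$ be the Jordan--Wigner fermions. Write $f^\dagger(z)=\sum_iz_if_i^\dagger$ for a single-excitation vector $z$. This operator has norm $\|z\|$, and evolution for one tick replaces $z$ by $Uz$. With the parity $\Pi=Z_1\cdots Z_N$ we have $\sigma_1=f(e_1)$ and $\sigma_N=\Pi f(e_N)$. A SWAP between a register qubit $\sigma_r$ and an end spin $\sigma$ is
\be
{\cal S}(\sigma)=\sigma_r^\dagger\sigma_r\,\sigma^\dagger\sigma+\sigma_r\sigma_r^\dagger\,\sigma\sigma^\dagger+\sigma_r^\dagger\sigma+\sigma_r\sigma^\dagger. \label{swap}
\ee
Replace $\sigma_1$ by $\tilde\sigma_1=f(v)$ and $\sigma_N$ by $\tilde\sigma_N=\Pi f(Mv)$. These obey $\tilde\sigma^2=0$ and $\{\tilde\sigma,\tilde\sigma^\dagger\}=1$, so ${\cal S}(\tilde\sigma)$ is unitary. By (\ref{c3}), $\|\tilde\sigma-\sigma\|\le\epsilon$. The first two terms of (\ref{swap}) act on orthogonal register states and together change by at most $2\epsilon$. The last two together change by at most $\epsilon$. Replacing the SWAPs one at a time thus costs at most $3\epsilon$ each. It remains to show that the modified SWAPs give the ideal action exactly.

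By linearity we may take the register qubits to be in basis states. The state of the chain is then a product of creation operators acting on the vacuum, one for each excited qubit in flight. A qubit injected $k$ ticks ago occupies the mode $U^kv$ if it came from the left, and $U^kMv\propto U^{m+k}v$ if it came from the right. Just before a tick we have $1\le k\le m$, so these modes are orthogonal by (\ref{c1}). Each modified SWAP therefore sees only the qubit that is due at its end. That qubit carries the phase $e^{i\phi}$ of (\ref{c2}).

Now $\tilde\sigma_1^\dagger$ adds a factor at the left end of the product, and $\tilde\sigma_1$ removes a factor standing there, with no sign. Because of $\Pi$, the operators $\tilde\sigma_N^\dagger$ and $\tilde\sigma_N$ do the same at the right end. Give each qubit a nominal position that moves uniformly across the chain in time $t_M$, and keep the product sorted by position. All injections and extractions then occur at the ends of the product. A sign arises only when two excited qubits exchange places, which happens once for each counter-propagating pair obeying (\ref{cross}). If $|j-k|=m$, one qubit leaves in the SWAP that injects the other, and no exchange occurs. This is the ideal action, and (\ref{gateerr}) follows.

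\section{Spectrum design}
\label{design}

We now construct the chains of Eq.~(\ref{main}), in units where $t_M=\pi$. We start from the zeros of a Chebyshev polynomial and rearrange them near $2m$ equally spaced centres. At each centre we place $K$ \emph{bright} levels with unit spacing. All other levels will be \emph{dark}, with a total weight on the end spin that is exponentially small in $K$. Dark levels need not satisfy any phase condition. We can therefore move them continuously, and we use this freedom to give every bright group almost the same weights.

Adjusting a cosine spectrum to obtain PST goes back to Karbach and Stolze \cite{karbach}. A single closely spaced group of levels that takes up the end-spin weight appears in Refs.~\cite{bruderer,trex}. The additional task here is to balance a number of such groups proportional to $N$.

\emph{Parameters.} The construction uses absolute constants $C_0$, $A$ and $K_0$, fixed in that order, with $A$ a positive integer. Let $K\ge K_0$ be an integer with $K+N$ odd, and let $N\ge400K$. Put
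\be
D=AK^2,\quad W=KD,\quad Q=12W+1,\quad L=\frac{ND}{\pi}.
\ee
Let $m$ be the largest power of two with $4mQ\le L$. Then
\be
m\ge2,\qquad L<8mQ,\qquad N<330Km. \label{sizes}
\ee
The centres are $x_c=Q(c-m+\tfrac12)$ for $c=0,\dots,2m-1$, so that $|x_c|+Q/2\le L/4$. We use two elementary bounds on the Chebyshev polynomials $T_n(z)=\cos(n\arccos z)$:
\begin{align}
|T_n(z)|&\le e^{2n|{\rm Im}\,z|}&&(|z|\le\tfrac12),\label{T1}\\
z^n\le T_n(z)&\le(2z)^n&&(z\ge1).\label{T2}
\end{align}

The zeros of $T_N(x/L)$, which we call nodes, are $y_k=-L\cos[(k-\frac12)\pi/N]$. Their spacing is at most $D$ everywhere and at least $0.9D$ in $[-L/4,L/4]$. For each $c$ choose a block of $5K$ nodes $y_{k_c+1},\dots,y_{k_c+5K}$ with
\be
k_c\equiv c\pmod 2 \label{kc}
\ee
whose mean lies within $D$ of $x_c$. This is possible because increasing $k_c$ by two moves the mean by at most $2D$. We choose the blocks symmetrically about zero, which is compatible with (\ref{kc}) because $N-5K$ is odd.

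By the spacing bounds, the nodes of block $c$ lie within $3W$ of $x_c$. The preceding nodes lie at least $2W$ below $x_c$, and the following ones at least $2W$ above it. Let $q_c(u)$ be the monic polynomial whose zeros are the offsets $y_k-x_c$ of the block. Their sum $\mu_c$ obeys $|\mu_c|\le5W$.

\emph{Replacing the blocks.} For each $c$ let $g_c$ be any monic polynomial of degree $5K$ whose zeros lie in $[-W,W]$ and sum to $\mu_c$. Define the polynomials
\begin{align}
\chi(x)&=T_N(x/L)\prod_c\frac{g_c(x-x_c)}{q_c(x-x_c)},\label{chi}\\
F_c(u)&=\chi(x_c+u)/g_c(u).
\end{align}
We claim that there is an absolute constant $C_0$, independent of $A$, $K$, $N$ and the $g_c$, such that for complex $|u|\le W$
\be
\left|\ln|W^{5K}F_c(u)|\right|\le C_0K,\qquad\left|\frac{F_c'(u)}{F_c(u)}\right|\le\frac{C_0K}{W}, \label{bg}
\ee
and such that at every node $y$ outside the blocks
\be
|\chi'(y)|\ge e^{-C_0K}/D. \label{nodes}
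\ee

To see this, expand $\ln(g_c/q_c)$ for $|u|\ge6W$, using $|\ln(1-\zeta)+\zeta|\le|\zeta|^2$ for $|\zeta|\le1/2$. The terms in $1/u$ cancel, because the two sets of zeros have the same sum. Hence $|\ln|g_c(u)/q_c(u)||\le50KW^2/|u|^2$. If $x_c$ is a centre nearest to $x$, the factors of (\ref{chi}) belonging to all other centres therefore change $\ln|\chi(x)|$ by at most
\be
\frac{50KW^2}{Q^2}\sum_{d\ge1}\frac{2}{(d-\frac12)^2}<4K. \label{far}
\ee
The convergence of this sum is what makes the construction independent of $N$.

On the circle $|u|=4W$ we have $|q_c|\ge W^{5K}$, and (\ref{T1}) bounds the Chebyshev factor by $e^{8\pi K}$. With (\ref{far}) and the maximum principle, $|W^{5K}F_c|<e^{30K}$ on the whole disc. There is also a real $u_0$ with $|u_0|\le D$ at which the Chebyshev factor equals $\pm1$. There $|q_c|\le(4W)^{5K}$, so $|W^{5K}F_c(u_0)|\ge e^{-11K}$. Since $F_c$ has no zeros in $|u|<2W$, the function
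\be
\Phi(u)=30K-\ln|W^{5K}F_c(u)|
\ee
is positive and harmonic in that disc, with $\Phi(u_0)\le41K$. For $|u|\le W$, Harnack's inequality gives $\Phi(u)\le9\Phi(u_0)$ and $|F_c'/F_c|=|\nabla\Phi|\le2\Phi/W$. This proves (\ref{bg}).

At a node outside the blocks, $T_N(x/L)$ has a slope of modulus at least $N/L=\pi/D$. The nearest centre is at least $2W$ away, so its factor obeys $|g_c/q_c|\ge5^{-5K}$. Together with (\ref{far}) this proves (\ref{nodes}).

\emph{Tuning levels.} The factors $F_c$ differ from one centre to another. We next show how $2K$ real zeros can absorb a slowly varying factor. Put $R=64K$ and $\rho=4KR$, and define
\be
\theta(u)=(-1)^KT_{2K}(R/u),\qquad p_*(u)=u^{2K}\theta(u).
\ee
Then $p_*$ is an even monic polynomial of degree $2K$. Let $\psi$ be analytic on $|u|\le2\rho$ and real for real $u$, with $|\psi-1|\le1/10$ on this disc. Write the Taylor polynomial of degree $2K$ of $p_*\psi$ at $u=0$ as $\ell\,p(u)$, with $p$ monic. We claim that $4/5\le\ell\le6/5$, that $p$ has $K$ simple zeros in each of $(R,\rho)$ and $(-\rho,-R)$, and that
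\begin{align}
|p'(\xi)|&\ge R^{2K}/3\rho&&\text{if }p(\xi)=0,\label{pder}\\
\left|\frac{\ell\,p(u)}{p_*(u)\psi(u)}-1\right|&\le128^{-2K}&&\text{if }u\in[-\tfrac K2,\tfrac K2].\label{match}
\end{align}

Expand $\theta\psi=\sum_{n\ge-2K}d_nu^n$. Then $\ell=d_0$ and
\be
\frac{\ell\,p(u)}{u^{2K}}=\theta(u)\psi(u)-{\cal E}(u),\qquad{\cal E}(u)=\sum_{n\ge1}d_nu^n. \label{laurent}
\ee
On $|u|=2\rho$, Eq.~(\ref{T1}) gives $|\theta|\le e^{1/2}<2$. The function $\theta$ has constant term $1$ and no positive powers of $u$. Cauchy's estimate for $\theta(\psi-1)$ therefore gives $|d_0-1|\le1/5$, and $|d_n|\le(2\rho)^{-n}/5$ for $n\ge1$. Hence $|{\cal E}|\le1/5$ for $|u|\le\rho$. Equation (\ref{match}) follows, since $|\theta|\ge128^{2K}$ on that interval by (\ref{T2}).

Now consider the increasing sequence $u_k=R/\cos(k\pi/2K)$ for $0\le k<K$, followed by $u_K=\rho$. We have $\theta(u_k)=(-1)^{K+k}$ for $k<K$, and $\theta(u_K)=\cos[2K\arcsin(1/4K)]>0.7$. By (\ref{laurent}), $p$ alternates in sign along the sequence, with $|p(u_k)|\ge R^{2K}/3$. The same holds at the points $-u_k$. This locates all $2K$ zeros, one in each interval. On the interval containing a zero $\xi$, the function $\ln|p(u)/(u-\xi)|$ is concave, because the other zeros are real and lie outside it. Its value at $\xi$ is at least the smaller of its two endpoint values, which gives (\ref{pder}).

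\emph{Tuning all groups together.} Let $I$ be the set of $K$ unit-spaced points $-\frac{K-1}2,\dots,\frac{K-1}2$, and let $\beta(u)=\prod_{j\in I}(u-j)$. Put
\be
\eta=e^{-C_0}/32,\qquad\Lambda=(\eta/2)^KW^{-3K}.
\ee
For each $c$ take parameters $\alpha_c\in[\eta W,W/2]$ and $\xi_c\in[-\rho,\rho]^{2K}$. Set $p_c(u)=\prod_i(u-\xi_{c,i})$ and
\be
g_c(u)=\beta(u)\,p_c(u)\,\beta(u-s_c-\alpha_c)\,\beta(u-s_c+\alpha_c). \label{gadget}
\ee
The first factor supplies the bright levels, the second the tuning levels, and the last two a pair of \emph{outer} groups. The shift $s_c=(\mu_c-\sum_i\xi_{c,i})/2K$ makes the zeros sum to $\mu_c$. Since $|s_c|\le5W/2K+\rho$ and $\rho=256W/AK$, a large enough $K_0$ ensures
\be
|s_c|+K+2\rho\le\eta W/2.
\ee
The outer zeros then have moduli between $\alpha_c/2$ and $3\alpha_c/2<W$, and lie at least $\eta W/2$ from the disc $|u|\le2\rho$. In particular (\ref{bg}) and (\ref{nodes}) hold for all parameter values.

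Define
\be
\Psi_c(u)=\beta(u-s_c-\alpha_c)\,\beta(u-s_c+\alpha_c)\,F_c(u)
\ee
and $\psi_c(u)=\Psi_c(0)/\Psi_c(u)$. On $|u|\le2\rho$ we have $|\Psi_c'/\Psi_c|\le(C_0+4/\eta)K/W$, and so $|\ln\psi_c|\le512(C_0+4/\eta)/A$. We fix $A$ large enough that $|\psi_c-1|\le1/10$.

Apply the tuning step to $\psi_c$. Call the resulting leading coefficient $\ell_c$ and the increasing list of zeros $\xi_c'$, and put
\be
\alpha_c'=\alpha_c\left(\ell_c\Lambda/|\Psi_c(0)|\right)^{1/2K}.
\ee
By (\ref{bg}), $|\Psi_c(0)|^{1/2K}W^{5/2}/\alpha_c$ lies between $\frac12e^{-C_0/2}$ and $2e^{C_0/2}$. Hence $\alpha_c'\ell_c^{-1/2K}\in[2\eta W,W/4]$, and so $\alpha_c'\in[\eta W,W/2]$.

The map $(\alpha_c,\xi_c)_c\mapsto(\alpha_c',\xi_c')_c$ is thus a continuous map of a closed box into itself. Since $p_*$ is even, it preserves the compact convex subset of symmetric parameters, for which $\alpha_{2m-1-c}=\alpha_c$ and $\xi_{2m-1-c,i}=-\xi_{c,2K+1-i}$. By Brouwer's theorem it has a fixed point in this subset. There $p_c$ is the polynomial produced by the tuning step and $|\Psi_c(0)|=\ell_c\Lambda$, so that
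\be
\chi(x_c+u)=\pm\Lambda\,\beta(u)\,\frac{\ell_c\,p_c(u)}{\psi_c(u)}\qquad(|u|\le2\rho). \label{fixed}
\ee
The $N$ zeros of $\chi$ are real, simple, symmetric about zero and contained in $[-L,L]$. They define a chain of the form (\ref{hami}) with couplings at most $L$.

\section{End-spin weights and clock rate}
\label{clock}

We now verify conditions (\ref{c1})--(\ref{c3}) for this chain. At a bright level $x_c+j$, with $j\in I$, Eqs.~(\ref{fixed}) and (\ref{match}) give
\be
|\chi'(x_c+j)|=\Lambda\,|\beta'(j)p_*(j)|\,(1+\gamma_{c,j}), \label{bright}
\ee
where $|\gamma_{c,j}|\le128^{-2K}$. By (\ref{T2}) this is at most $2\Gamma$, with $\Gamma=\Lambda K^K(2R)^{2K}$.

At a tuning level, Eqs.~(\ref{fixed}) and (\ref{pder}) give
\be
|\chi'|\ge\Lambda\,(R/2)^K\,\frac{R^{2K}}{6\rho}=\frac{8^K\Gamma}{6\rho}. \label{dark}
\ee
An outer level is at least $\eta W/2$ from the $4K$ zeros of $g_c$ outside its own group, and $|\beta'|\ge1$ on $I$. Hence $|\chi'|\ge(\eta W/2)^{4K}e^{-C_0K}W^{-5K}$ there. This bound and (\ref{nodes}) are both at least $(C_1W)^{-K}$, while $\Gamma\le(C_1K^3/W^3)^K$, for an absolute constant $C_1$. Since $W\ge K^3$, the lower bound (\ref{dark}) holds at every dark level once $K_0$ is large enough.

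There are $2mK$ bright levels and fewer than $330Km$ dark ones. By (\ref{weights}), the total dark weight obeys
\be
w_{\rm dark}\le2000\,\rho\,8^{-K}\le4^{-K}, \label{wdark}
\ee
again for large $K_0$. This bound does not involve $N$.

Let $\omega_j\propto1/|\beta'(j)p_*(j)|$, normalised by $\sum_{j\in I}\omega_j=1$, and superpose the bright eigenvectors:
\be
\ket v=\sum_{c=0}^{2m-1}\sum_{j\in I}\sqrt{\frac{\omega_j}{2m}}\;\ket{x_c+j}.
\ee
Equations (\ref{bright}) and (\ref{wdark}) give $w(x_c+j)\ge(1-2\cdot4^{-K})\omega_j/2m$. Hence $\langle v|e_1\rangle\ge1-2\cdot4^{-K}$, and (\ref{c3}) holds whenever $2^{1-K}\le\epsilon$.

Take $\tau=\pi/m$. The amplitude $\bra vU^k\ket v$ contains the factor $\sum_ce^{-i\pi kQc/m}$. This vanishes for $0<k<2m$, because $Q$ is odd and $2m$ is a power of two. This proves (\ref{c1}).

Below $x_c+j$ there are $k_c+2K+j'$ levels, where $j'=j+(K-1)/2$. The term $2K$ counts one outer group and half of the tuning levels. By (\ref{parity}) and (\ref{kc}), the mirror parity of $\ket{x_c+j}$ is $(-1)^{c+j'}$ up to a common sign. Since $Q$ is odd, $e^{-i\pi(x_c+j)}$ also equals $(-1)^{c+j'}$ up to a common phase. This proves (\ref{c2}).

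Finally, let $K$ be the smallest integer with $K+N$ odd and $K\ge\max\{K_0,\log_2(2/\epsilon)\}$, and multiply the Hamiltonian by $J/L$. The couplings are then at most $J$, and by (\ref{sizes})
\be
J\tau=\frac{\pi L}{m}<8\pi(12AK^3+1),\qquad Jt_M=ANK^2.
\ee
Since $K=O(\ln(1/\epsilon))$ and we required only $N\ge400K$, this establishes Eq.~(\ref{main}).

\section{Distributed cluster state construction}

Prepare all graph qubits in $\ket+=(\ket0+\ket1)/\sqrt2$. If qubits $a_j$ and $b_j$ are injected at opposite ends at tick $j$, the output is the graph state with an edge $a_jb_k$ whenever $|j-k|<m$. For $m=2$ this is the ladder of Ref.~\cite{ronke}. Equations (\ref{kraw}) and (\ref{gateerr}) show that the original chain (\ref{PST}) knits $n$ rungs with an error of at most $24n\,2^{-N/2}$, even without refocussing.

For large $m$ a single pass creates many unwanted edges. They can be cancelled in a second pass, as was done with full access to the chain in Ref.~\cite{clark}. Take $r\le m$ pairs $(a_j,b_j)$, $j=0,\dots,r-1$, with $a_j$ on the left and $b_j$ on the right.
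\begin{enumerate}
\item Inject $a_j$ at tick $j$ and $b_k$ at tick $m-1+k$. Extract each qubit $m$ ticks after its injection.
\item Send the qubits back, injecting $a_j$ at tick $3m+j$ and $b_k$ at tick $4m+k$.
\item At tick $6m$ all qubits are home. Repeat with the next set of pairs.
\end{enumerate}
By (\ref{cross}), step 1 applies CZ to $a_j$ and $b_k$ for all $k\le j$, and step 2 does so for all $k<j$. Only the gates with $k=j$ survive. Any $n'$ disjoint edges between the registers are thus made in at most $6(n'+m)$ ticks.

If an edge has both qubits in one register, we first send one of them across and afterwards return it. Qubits moving in the same direction do not cross, so we run the two directions one after the other. This adds at most $2(n'+2m)$ ticks for $n'$ edges.

The edges of a graph of maximum degree $\Delta$ split into at most $\Delta+1$ sets of disjoint edges \cite{vizing}. Any graph state therefore takes at most
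\be
10\,[\,n_E+(\Delta+1)m\,]
\ee
ticks and $6n_E$ passages. By (\ref{gateerr}) its error is at most $36n_E\epsilon$. Setting $\epsilon=\delta/36n_E$ in (\ref{main}) gives (\ref{total}). The registers only store and reorder qubits and apply single-qubit phases. Every entangling gate comes from the chain.

A square lattice needs just two passes. Inject long streams $a_j$ and $b_j$ at tick $j$. Then restart the clock and send them back, with $b_k$ injected at tick $k$ and $a_j$ at tick $j+2$. The two passes give the edges with $k-j$ in $[1-m,m-1]$ and in $[3-m,m+1]$. With $d=2m-1$, the surviving edges have
\be
k-j+m-1\in\{0,\,1,\,d,\,d+1\}.
\ee
If the $a_j$ are written in rows of length $d$, each $b_k$ is joined to the four corners of a unit square. This is a square lattice wound on a cylinder, the geometry also obtained with optical delay lines \cite{larsen}. Planar patches, which are universal for one-way computation \cite{raus}, result from injecting $\ket0$ in place of the unwanted qubits.

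We now show that no unitary protocol acting locally at the two ends can make the ladder much faster from a product state. Across the cut between the registers, a graph state has $2^r$ equal Schmidt coefficients, where $r$ is now the binary rank of the matrix of crossing edges \cite{hein}. For the ladder this matrix is tridiagonal with unit entries, so $r\ge n-1$. Take a state within distance $1/4$ of the ladder. Its ordered Schmidt coefficients differ from those of the ladder by at most $1/4$ in Euclidean norm \cite{mirsky}. At least $\frac34 2^r$ of them therefore lie between $\frac12 2^{-r/2}$ and $\frac32 2^{-r/2}$, and its entanglement entropy is at least $3(r-2)/16$.

All of this entanglement has to be generated across the bond $(1,2)$. A two-qubit interaction does so at a rate $O(J_{1,2})$, even with ancillas and arbitrary local control \cite{bennett}. The time is therefore $\Omega(n/J_{1,2})$. Correlating the two ends at all takes a time $\Omega(N/J)$ \cite{bravyi}. Every chain thus needs a time $\Omega((n+N)/J)$, which matches (\ref{total}) up to the logarithms. For the couplings (\ref{PST}) we have $J_{1,2}\le2J/\sqrt N$, and the first bound becomes $\Omega(n\sqrt N/J)$. No change of protocol on the original chain could have given our result.

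\section{Errors in the knitting protocol}

Suppose that the Hamiltonian is ${\cal H}+V$, where $V$ conserves the excitation number $T$ and has norm at most $\nu T$ in each sector. This holds for on-site energies of size at most $\nu$, and for nearest-neighbour interactions between excitations of size at most $\nu$. It also holds for coupling errors or next-nearest-neighbour hopping of size at most $\nu/2$, since each basis state is then connected to at most $2T$ others. When several are present, their values of $\nu$ add. These cases include the static errors considered in Ref.~\cite{ronke}.

Suppose also that each SWAP is mistimed by at most $\delta t<\tau/2$. Let $J'$ bound the norm of the terms of ${\cal H}+V$ that act on a given end spin, so that $J'=J$ suffices when $V=0$.

A mistimed SWAP is a punctual one conjugated by the evolution over the delay. The two differ in norm by at most $\delta t\,\|[{\cal H}+V,{\cal S}]\|\le2J'\delta t$. Having made all SWAPs punctual, we replace them by the modified SWAPs of Sec.~\ref{gates}. By Duhamel's formula, removing $V$ then changes the output by at most $\int\|V\ket{\psi_{\rm ideal}(t)}\|\,dt$. The ideal state has no more excitations in the chain than there are qubits in flight, so this integral is at most $\nu Pt_M$. Altogether,
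\be
\|\ket{\psi_{\rm out}}-\ket{\psi_{\rm ideal}}\|\le P\,(6\epsilon+\nu t_M+4J'\delta t).
\ee
The timing tolerance per passage is independent of $N$. Static errors enter through $\nu t_M$, as they would for a single qubit, so the bound per passage does not grow when the chain is filled. As in Ref.~\cite{ronke}, we have treated the SWAPs as instantaneous. Here they have to be fast on the scale $1/J$.

\section{Conclusions}

We have shown that the interval at which qubits can be fed into a static nearest-neighbour spin chain need not grow with its length. At a fixed error per operation the interval is independent of $N$. For polynomially many qubits and polynomially small total error it is $O(\ln^3N)/J$. This compares with intervals of order $N/J$ for the original knitting protocol, $N^{1/2}/J$ for the standard PST chain and $N^{1/3}/J$ for wave packets. The protocol is deterministic, uses only SWAPs on the end spins, and produces any graph state. Using one direction alone gives state transfer at the same rate.

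The result is an existence proof. The couplings are defined through a fixed point and have no closed form, and our constants are far too large to show an advantage for chains of a few tens of spins. For such chains the explicit bound (\ref{kraw}) can be used with the same protocols. It remains open how small the constants and the exponent $3$ in (\ref{main}) can be made, and whether a chain with many slots can be clocked with $\epsilon=0$.

\end{document}
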